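\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the real-root property]{A short proof of the real-root property for the spectral polynomial of the Treibich--Verdier potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kuo, Lin and Takemura proved that, on a rectangular torus, the spectral polynomial of the Treibich--Verdier potential has real and distinct roots for three families of coupling constants. Chen and Lin later found the optimal range. We give an elementary proof that covers this whole range at once. On each space of polynomial solutions the operator is tridiagonal in two bases, and a count of signs shows that one of the two matrices can be made real symmetric. Neither Darboux transformations nor the factorization of the spectral polynomial is used. We also reprove the companion theorem for a generalized Lam\'e equation by writing down the six roots.
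\end{abstract}

\maketitle

\section{Introduction}

Fix $\tau\in i\mathbb{R}_{>0}$ and put $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice $\Lambda=\mathbb{Z}+\mathbb{Z}\tau$. We call every point of $\frac12\Lambda$ a \emph{half-period}. The numbers $e_k=\wp(\omega_k/2)$, $k=1,2,3$, are real and satisfy $e_1>e_3>e_2$.

For nonnegative integers $l_0,l_1,l_2,l_3$, consider the operator
\begin{equation}\label{H}
H=-\frac{d^2}{dz^2}+q(z),\qquad q(z)=\sum_{k=0}^3 l_k(l_k+1)\,\wp\bigl(z+\tfrac{\omega_k}{2}\bigr).
\end{equation}
Treibich and Verdier \cite{TV} showed that $q$ is an algebro-geometric finite-gap potential. We recall the standard definition of its spectral polynomial; see \cite{GW} and \cite[Proposition 3.5]{Tak1}. The equation $\Xi'''-4(q-E)\Xi'-2q'\Xi=0$ has a solution
\[
\Xi(z,E)=E^g+f_1(z)E^{g-1}+\dots+f_g(z)
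\]
whose coefficients $f_j$ are even elliptic functions. We take $g$ minimal, so that $\Xi(\cdot,E)\not\equiv0$ for every $E\in\mathbb{C}$. The expression
\begin{equation}\label{Q}
Q(E)=(E-q)\,\Xi^2+\tfrac12\,\Xi\,\Xi''-\tfrac14\,(\Xi')^2
\end{equation}
does not depend on $z$, and it is the \emph{spectral polynomial} of $H$.

In the Lam\'e case $l_1=l_2=l_3=0$, it is classical that the roots of $Q$ are real and distinct \cite[\S23.41]{WW}. The same is true when $l_2=l_3=0$ \cite[Proposition 3.3]{Tak1}. The main theorem of Chen, Kuo, Lin and Takemura goes further.

\medskip
\noindent\textbf{Theorem A.} \cite[Theorem 1.1]{CKLT} \emph{The polynomial $Q$ has only real and simple roots in each of the following cases:}
\begin{itemize}
\item[(i)] $l_3=0$, \ $l_0\ge l_1+l_2-1$;
\item[(ii)] $l_0+l_3+1=l_1+l_2$, \ $l_2+l_3\ge l_0+l_1+1$, \ $l_1+l_3\ge l_0+l_2+1$;
\item[(iii)] $l_0+l_3=l_1+l_2+1$, \ $l_0+l_1\ge l_2+l_3+1$, \ $l_0+l_2\ge l_1+l_3+1$.
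\end{itemize}
\medskip

Their proof starts from Takemura's factorization of $Q$ into four polynomials, whose form depends on the parity of $\sum l_k$ and on several inequalities. Case (i) is checked factor by factor with Sturm sequences. Cases (ii) and (iii) are then deduced from (i) through the isomonodromy theorem for generalized Darboux transformations \cite{Tak5}.

Chen and Lin \cite[Theorem 1.7]{CL} later showed that the roots are real and distinct on all rectangular tori precisely when both of the following conditions fail:
\begin{align}
l_0+l_3&\ge l_1+l_2+2,\qquad l_0\ge1,\quad l_3\ge1;\label{c03}\\
l_1+l_2&\ge l_0+l_3+2,\qquad l_1\ge1,\quad l_2\ge1.\label{c12}
\end{align}
If one of them holds, then $Q$ has non-real roots on every rectangular torus \cite[Theorem 1.1]{CFL}. Our purpose is to give a short proof of the real-root property in this optimal range. The statement is that of Chen and Lin; only the proof is new.

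\begin{theorem}\label{main}
If neither \eqref{c03} nor \eqref{c12} holds, then $Q$ has only real and simple roots.
\end{theorem}

Theorem \ref{main} contains Theorem A. In case (i), the equality $l_3=0$ excludes \eqref{c03} and the inequality excludes \eqref{c12}. In cases (ii) and (iii) we have $|l_0+l_3-l_1-l_2|=1$, which excludes both.

The idea is as follows. Each root of $Q$ is an eigenvalue of $H$ on a finite-dimensional space, and a multiple root produces a Jordan block. The points $\omega_k/2$ are the vertices of a rectangle with diagonals $\{0,3\}$ and $\{1,2\}$, and each diagonal gives a basis of that space in which $H$ is tridiagonal. If neither matrix has the signs needed to symmetrize it, then \eqref{c03} or \eqref{c12} follows in a few lines. Nothing about $Q$ is used beyond its definition, and no cases have to be distinguished.

The invariant spaces and the three-term recurrence come from \cite[\S3.1]{Tak1} and \cite{CKLT}, and go back to \cite{WW}. Symmetrizing a tridiagonal matrix is the classical counterpart of the Sturm sequence argument; it was applied to Heun's equation in \cite[\S7]{EGT}. Differentiating in $E$ to obtain a Jordan chain is also a standard device. Translations by half-periods appear in \cite{Tak1,CKLT} as symmetries of the whole problem. The new point is to choose the translation \emph{separately for each invariant space}, together with Lemma \ref{signs}, which shows that a good choice exists.

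The second theorem of \cite{CKLT} concerns the generalized Lam\'e equation $y''=Iy$ with
\begin{equation}\label{GLE}
I=2\wp(z)+\tfrac34\bigl(\wp(z+p)+\wp(z-p)\bigr)+A\bigl(\zeta(z+p)-\zeta(z-p)\bigr)+B.
\end{equation}
Here $p\notin\frac12\Lambda$, and $B$ is determined by $(p,A)$ through the requirement that no solution has a logarithm at $\pm p$. The analogue of $Q$ is a polynomial $\mathcal{Q}(A)$ of degree six, which we recall in Section \ref{sec4}.

\begin{theorem}[{\cite[Theorem 1.2]{CKLT}}]\label{second}
If $p\in(0,\frac12)$, then $\mathcal{Q}$ has six distinct roots in $\mathbb{R}$. If $p\in(0,\frac\tau2)$, then it has six distinct roots in $i\mathbb{R}$.
\end{theorem}

The original proof relies on a description of the monodromy data obtained through the Painlev\'e VI equation. We exhibit the six roots directly.

Sections \ref{sec2} and \ref{sec3} contain the proof of Theorem \ref{main}. Section \ref{sec4}, which is independent of them, contains the proof of Theorem \ref{second}.

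\section{Polynomial solutions and tridiagonal matrices}\label{sec2}

Call $\nu=(\nu_0,\nu_1,\nu_2,\nu_3)$ \emph{admissible} if
\begin{equation}\label{adm}
\nu_k\in\{-l_k,\,l_k+1\}\ \text{ for all }k,\qquad N:=-\tfrac12(\nu_0+\nu_1+\nu_2+\nu_3)\in\mathbb{Z}_{\ge0}.
\end{equation}
Near a point $z_0\in\frac{\omega_k}{2}+\Lambda$ we use the coordinate $t=z-z_0$. There $q$ is even in $t$ and equals $\nu_k(\nu_k-1)t^{-2}+O(1)$. Hence, for $m\in\mathbb{Z}$,
\begin{equation}\label{local}
H\,t^{\nu_k+2m}=-4m\bigl(m+\nu_k-\tfrac12\bigr)\,t^{\nu_k+2m-2}+\cdots,
\end{equation}
where the dots denote higher powers of the same parity. The displayed coefficient vanishes only for $m=0$.

Let $V_\nu$ be the space of meromorphic functions on $\mathbb{C}$ that are holomorphic off $\frac12\Lambda$ and whose Laurent series at each point of $\frac{\omega_k}{2}+\Lambda$, $0\le k\le3$, contains only powers $t^{\nu_k+2m}$ with $m\ge0$. By \eqref{local}, $H$ maps $V_\nu$ into itself.

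\begin{proposition}\label{roots}
Every root $E_0$ of $Q$ is an eigenvalue of $H$ on $V_\nu$ for some admissible $\nu$. If $E_0$ is a multiple root, then $H$ is not diagonalizable on this space.
\end{proposition}

\begin{proof}
Near a point $(z,E_0)$ at which $\Xi$ is finite and nonzero, put $u=\sqrt{\Xi}$. Then \eqref{Q} takes the form
\begin{equation}\label{sqrt}
(H-E)\,u=-Q(E)\,u^{-3}.
\end{equation}
So $y=u(\cdot,E_0)$ satisfies $Hy=E_0y$, and it continues analytically along every path that avoids $\frac12\Lambda$. The function $y^2=\Xi(\cdot,E_0)$ therefore has even order at every point outside $\frac12\Lambda$. It also has even order at each half-period, since it is even about that point. Thus $y$ is meromorphic on $\mathbb{C}$, and it is even or odd about each half-period.

By the indicial equation, the order $\nu_k$ of $y$ at $\omega_k/2$ is $-l_k$ or $l_k+1$. The other zeros of $y$ modulo $\Lambda$ form pairs $\pm z$, say $N$ pairs. The elliptic function $y^2$ has as many zeros as poles, so $\sum\nu_k+2N=0$. Hence $\nu$ is admissible and $y\in V_\nu$.

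Now suppose that also $Q'(E_0)=0$. Differentiating \eqref{sqrt} in $E$ gives
\[
(H-E_0)\,v=y,\qquad\text{where } v=\frac{\partial_E\Xi(\cdot,E_0)}{2y}.
\]
The function $v$ is meromorphic. It has the same parity as $y$ about each half-period, because $v/y$ is even and elliptic. A pole of $v$ outside $\frac12\Lambda$ would be a pole of $y$. If $v$ had order $\nu_k+2m$ with $m<0$ at a point of $\frac{\omega_k}{2}+\Lambda$, then by \eqref{local} $y$ would have order $\nu_k+2m-2$ there. Both are impossible, so $v\in V_\nu$ and $(y,v)$ is a Jordan chain.
\end{proof}

Fix an admissible $\nu$. We call a pair of indices $\{k,k'\}$ \emph{good} if
\begin{equation}\label{good}
\bigl(i+\nu_k-\tfrac12\bigr)\bigl(j+\nu_{k'}-\tfrac12\bigr)<0
\end{equation}
for all positive integers $i,j$ with $i+j=N+1$. For $N=0$ this condition is empty.

\begin{proposition}\label{jacobi}
If $\{0,3\}$ or $\{1,2\}$ is good, then $H$ is represented by a real symmetric matrix in some basis of $V_\nu$.
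\end{proposition}

\begin{proof}
The translation $z\mapsto z+\frac12$ exchanges the indices $0\leftrightarrow1$ and $2\leftrightarrow3$ in both $H$ and $V_\nu$. So we may assume that $\{0,3\}$ is good.

Let $\psi=\prod_{k=1}^3(\wp-e_k)^{\nu_k/2}$, taken positive on $(0,\frac12)$. This function is meromorphic on $\mathbb{C}$ and is even or odd about each half-period. It has order $\nu_k$ at $\omega_k/2$ for $k=1,2,3$, order $\nu_0+2N$ at $0$, and no other zeros or poles modulo $\Lambda$. A function that is even about every half-period is elliptic. Hence $u\in V_\nu$ if and only if $u/\psi$ is an even elliptic function with poles only on $\Lambda$, of order at most $2N$; that is, a polynomial in $\wp$ of degree at most $N$. So $V_\nu$ has the basis
\[
u_m=(\wp-e_3)^m\,\psi,\qquad 0\le m\le N.
\]
The matrix of $H$ in this basis is real, since $q$ and the $u_m$ are real on $(0,\frac12)$.

The order of $u_m$ is $\nu_0+2(N-m)$ at $0$ and $\nu_3+2m$ at $\omega_3/2$. As $H$ lowers each of these orders by at most two,
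\[
Hu_m=a_mu_{m+1}+b_mu_m+c_mu_{m-1},\qquad a_N=c_0=0.
\]
We have $\wp-e_3\sim t^{-2}$ at $0$, and $\wp-e_3\sim\kappa t^2$ at $\omega_3/2$, where
\[
\kappa=(e_3-e_1)(e_3-e_2)<0.
\]
Comparing leading terms at these two points by means of \eqref{local}, we find
\[
a_m=-4(N-m)\bigl(N-m+\nu_0-\tfrac12\bigr),\qquad c_m=-4\kappa\, m\bigl(m+\nu_3-\tfrac12\bigr).
\]
For $1\le j\le N$ and $i=N+1-j$, condition \eqref{good} now gives
\[
a_{j-1}c_j=16\,\kappa\, ij\,\bigl(i+\nu_0-\tfrac12\bigr)\bigl(j+\nu_3-\tfrac12\bigr)>0.
\]
Put $d_0=1$ and $d_j=d_{j-1}\sqrt{a_{j-1}/c_j}$. In the basis $(d_mu_m)$, the matrix of $H$ is real and symmetric.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

The hypothesis on the coupling constants enters only through the next lemma.

\begin{lemma}\label{signs}
Let $\nu$ be admissible. If neither $\{0,3\}$ nor $\{1,2\}$ is good, then \eqref{c03} or \eqref{c12} holds.
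\end{lemma}

\begin{proof}
By assumption there are positive integers $i_0,\dots,i_3$ with
\[
i_0+i_3=i_1+i_2=N+1
\]
such that the nonzero numbers $r_k=i_k+\nu_k-\frac12$ satisfy $r_0r_3>0$ and $r_1r_2>0$. By \eqref{adm},
\[
r_0+r_1+r_2+r_3=2(N+1)-2N-2=0.
\]
So the $r_k$ are negative on one diagonal and positive on the other. Suppose that $r_0,r_3<0<r_1,r_2$.

For $k=0,3$ we have $\nu_k\le-i_k\le-1$, so $l_k=-\nu_k\ge1$. For $k=1,2$ we have $\nu_k\ge1-i_k$, so
\[
l_k=\max(-\nu_k,\,\nu_k-1)\le\nu_k+2i_k-2.
\]
Adding these two bounds and using \eqref{adm}, we obtain
\[
l_1+l_2\le\nu_1+\nu_2+2N-2=-\nu_0-\nu_3-2=l_0+l_3-2.
\]
This proves \eqref{c03}. If the signs are reversed, the same argument gives \eqref{c12}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{signs} and Proposition \ref{jacobi}, $H$ is diagonalizable with real eigenvalues on $V_\nu$ for every admissible $\nu$. By Proposition \ref{roots}, every root of $Q$ is real and simple.
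\end{proof}

\begin{remark}
One diagonal alone would not suffice. Take $(l_0,l_1,l_2,l_3)=(2,1,1,1)$, which belongs to case (iii) of Theorem A, and $\nu=(-2,2,-1,-1)$, so that $N=1$. The product in \eqref{good} equals $\frac34$ for $\{0,3\}$ and $-\frac54$ for $\{1,2\}$. The expansion in powers of $\wp(z)-e_3$, which is the one used in \cite{CKLT}, thus has the wrong sign for a Sturm sequence. The expansion in powers of $\wp(z+\frac12)-e_3$ has the right one.
\end{remark}

\section{Proof of Theorem \ref{second}}\label{sec4}

Let $I$ be as in \eqref{GLE}. For each $A$, the even elliptic solutions of $\Phi'''-4I\Phi'-2I'\Phi=0$ form a one-dimensional space, and by definition
\[
\mathcal{Q}(A)=(\Phi')^2-2\Phi\Phi''+4I\Phi^2
\]
for a suitably normalized generator $\Phi$; see \cite[\S2]{CKL}. This polynomial has degree six. It is displayed in \cite[\S1]{CKLT}, in the variable $A\wp'(p)$, under the name $\hat\ell_1$.

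If $y''=Iy$ has a nonzero solution whose square is even and elliptic, then $\Phi$ is a multiple of $y^2$, and substitution gives $\mathcal{Q}(A)=0$. We construct six such solutions.

Let $p\in(0,\frac12)\cup(0,\frac\tau2)$ and put
\[
s(z)=\frac1{\wp(p)-\wp(z)},\qquad s_k=\frac1{\wp(p)-e_k},\qquad G(X)=\prod_{k=1}^3(X-s_k).
\]
The differential equation of $\wp$ becomes $(s')^2=\wp'(p)^2\,s\,G(s)$. Since $\wp(p)>e_1$ or $\wp(p)<e_2$, the $s_k$ are distinct real numbers of the same sign. Up to a M\"obius change of variable, the following cubic is the one studied in \cite[\S5]{CKLT}.

\begin{lemma}\label{cubic}
The cubic $K(X)=XG'(X)-G(X)$ has three distinct real roots. None of them equals $0$, a number $s_k$, or a midpoint $\frac12(s_i+s_j)$.
\end{lemma}

\begin{proof}
When the $s_k$ are taken in increasing order, the values $K(s_k)=s_kG'(s_k)$ are nonzero and alternate in sign. So $K$ has two distinct real roots of odd multiplicity, and hence three simple real roots. Finally, $K(0)=s_1s_2s_3\neq0$, and for $\{i,j,k\}=\{1,2,3\}$ we have $K\bigl(\frac{s_i+s_j}2\bigr)=-\frac14s_k(s_i-s_j)^2\ne0$.
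\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Define $y$ by
\[
y^2=\frac{(s-\alpha)(s-\beta)}{s},
\]
where either $\{\alpha,\beta\}=\{s_i,s_j\}$ with $i\ne j$, or $\alpha=\beta$ is a root of $K$. By Lemma \ref{cubic}, these six choices give six distinct real numbers $\mu=\frac12(\alpha+\beta)$. The function $y^2$ is even and elliptic, and so is $y''/y$. We determine the poles of the latter.

At $0$ the function $y$ has a simple pole, so $y''/y=2z^{-2}+O(1)$ by evenness. At $\omega_k/2$, $k=1,2,3$, it has order $0$ or $1$. Hence $y''/y$ has at most a simple pole there, and by evenness it has none.

The function $y$ has further zeros only when $\alpha=\beta$. These are the two points where $s=\alpha$, and they are simple. From $y=(s-\alpha)s^{-1/2}$ we get, at these points,
\[
y''=\alpha^{-1/2}s''-\alpha^{-3/2}(s')^2=\tfrac12\,\wp'(p)^2\alpha^{-1/2}K(\alpha)=0.
\]
So $y''/y$ is regular there too.

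It remains to consider $\pm p$. At $z=p+t$, expanding $y^2=s\,(1-\alpha/s)(1-\beta/s)$ gives $y=\mathrm{const}\cdot t^{-1/2}(1+At+\cdots)$ with
\begin{equation}\label{A}
A=\mu\,\wp'(p)-\frac{\wp''(p)}{4\wp'(p)}.
\end{equation}
Hence $y''/y=\frac34t^{-2}-At^{-1}+O(1)$, and evenness determines the principal part at $-p$.

By Liouville's theorem, $y''/y$ has the form \eqref{GLE} for some constant $B$. The solutions $y$ and $y\int y^{-2}\,dz$ have no logarithm at $\pm p$, because $y^{-2}$ is holomorphic there. So $B$ has the required value, and $\mathcal{Q}(A)=0$.

Formula \eqref{A} thus gives six distinct roots of $\mathcal{Q}$, which are all of its roots. For each of them, $A\wp'(p)=\mu\wp'(p)^2-\frac14\wp''(p)$ is real. Since $\wp'(p)$ is real for $p\in(0,\frac12)$ and purely imaginary for $p\in(0,\frac\tau2)$, the theorem follows.
\end{proof}

\end{document}
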